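\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bfZ}{\mathbf Z}
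\newcommand{\bfO}{\mathbf O}
\newcommand{\AAA}{\mathsf A}
\newcommand{\SSS}{\mathsf S}
\newcommand{\St}{\mathsf{St}}
\newcommand{\lev}[1]{\langle #1,\theta^\vee\rangle}

\begin{document}

\title{Adequate subgroups of degree less than $2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation in characteristic $p$ is adequate, in the sense of Thorne, if two cohomology groups vanish and its semisimple elements span the full matrix algebra. Guralnick, Herzig and Tiep analyzed these conditions in dimension at most $p$. We prove that the spanning condition holds for every absolutely irreducible finite group of degree less than $2p$, except for groups of degree $p$ with an abelian normal subgroup of index $p$. Thus adequacy is a purely cohomological condition below dimension $2p$, and this range is optimal for every odd $p$. We determine all inadequate groups generated by $p$-elements whose degree lies strictly between $p$ and $2p$. We also prove the spanning condition for Chevalley and Steinberg groups over $\bbF_q$ whenever the coefficients of the highest weight are at most $q-3$.
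\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p$, let $G$ be a finite group, and let $V$ be a faithful absolutely irreducible $kG$-module. Following Thorne \cite{T1,T2}, the pair $(G,V)$ is called \emph{adequate} if
\begin{enumerate}[\rm(i)]
\item $H^1(G,k)=0$;
\item $H^1(G,\End(V)/k)=0$; and
\item the $p'$-elements of $G$ span $\End(V)$.
\end{enumerate}
It is \emph{weakly adequate} if (iii) holds \cite{G1}. When $p\nmid\dim V$, conditions (i) and (ii) together say that $\Ext^1_G(V,V)=0$. Adequacy is the hypothesis on the residual image in many automorphy lifting theorems, so one wants to know when it comes for free.

Write $G^+$ for the subgroup generated by the $p$-elements of $G$. Guralnick, Herzig, Taylor and Thorne \cite{GHTT} proved adequacy when the irreducible $G^+$-submodules of $V$ have dimension at most $(p-3)/2$. The strongest general results known to us are due to Guralnick, Herzig and Tiep.

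\begin{thm}[{\cite[Theorem 1.2]{GHT1}, \cite[Theorem 1.7]{GHT2}}]\label{known}\
\begin{enumerate}[\rm(i)]
\item If the irreducible $G^+$-submodules of $V$ have dimension less than $p$, then $(G,V)$ is weakly adequate.
\item If $\dim V=p$, then $(G,V)$ is adequate, unless $G$ has an abelian normal subgroup of index $p$, or $p=3$ and $G$ has image $\PSL_2(9)$ in $\PGL(V)$.
\end{enumerate}
\end{thm}

In the other direction, \cite[Example 6.4]{GHT2} gives, for every odd $p$, a module of dimension $2p$ that satisfies both cohomological conditions but is not weakly adequate. Our main result closes the gap between $p$ and $2p$.

\begin{thm}\label{main}
Let $V$ be a faithful absolutely irreducible module for a finite group $G$ in characteristic $p$, with $\dim V<2p$. Then $(G,V)$ fails to be weakly adequate if and only if $\dim V=p$ and $G$ has an abelian normal subgroup of index $p$.
\end{thm}

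The exceptional groups have $H^1(G,k)\ne0$, so we obtain:

\begin{cor}
If $\dim V<2p$, then $(G,V)$ is adequate if and only if $H^1(G,k)=H^1(G,\End(V)/k)=0$. For odd $p$, the bound on $\dim V$ cannot be improved.
\end{cor}

Next we decide the cohomological conditions in the new range.

\begin{thm}\label{list}
Let $k=\bar k$, and let $G<\GL(V)$ be a finite irreducible group with $G=G^+$ and $p<\dim V<2p$. Then $(G,V)$ is not adequate if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item $G$ has a normal subgroup of index $p$.
\item $p$ is a Mersenne prime, $\dim V=p+2$, and $G$ has a non-central abelian normal subgroup $A$ with $G/A\cong\SL_2(p+1)$.
\item As a projective representation, $V\cong U\otimes U'$ with $\dim U'\ge1$, where the image $S$ of $G$ in $\PGL(U)$ is as follows. Either $p\ge5$ and $(S,\dim U)$ is
\[
(\PSL_2(p),\tfrac{p\pm1}2),\quad (\SL_2(p-1),p-2),\quad\text{or}\quad(\PSL_2(2p-1),2p-2),
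\]
where $p-1$, respectively $2p-1$, is a prime power in the last two cases; or $(S,p,\dim U)$ is one of
\begin{gather*}
(\PSp_4(3),3,4),\ (\PSp_4(3),3,5),\ (\AAA_6,5,3),\ (J_2,5,6),\ (\PSL_3(4),5,8),\\
(\AAA_7,7,4),\ (\AAA_7,7,10),\ (\PSL_3(4),7,10),\ (M_{22},7,10),\\
(\AAA_{11},11,16),\ (M_{11},11,16),\ (M_{12},11,16),\ (\SL_3(3),13,16).
\end{gather*}
\end{enumerate}
\end{thm}

The assumption $G=G^+$ is a mild one. If $G^+$ is adequate on $V$, then so is $G$. If $G^+$ is reducible and $\dim V<2p$, then its constituents have dimension less than $p$, and the possible exceptions are listed in \cite[Theorem 1.3]{GHT1}.

One step of the proof needs no bound on the dimension.

\begin{thm}\label{lie}
Let $\cG$ be a simple, simply connected algebraic group in characteristic $p$, and let $F$ be the Frobenius endomorphism of an $\bbF_q$-structure, split or not. Let $\lambda=\sum a_i\varpi_i$ with $0\le a_i\le q-3$ for all $i$. Then the regular semisimple elements of $\cG^F$ span $\End(L(\lambda))$.
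\end{thm}

Weak adequacy was previously known for $\SL_2(q)$ with $q>3$ \cite[Proposition 9.1]{GHT2}, and for $q$ sufficiently large in terms of $\lambda$ \cite[Theorem 11.5]{GHT2}. It was also known for split groups when $p\ge4(h-1)$, with $h$ the Coxeter number, and all $a_i<q/p$ \cite{G2}. Those papers treat the cohomological conditions as well, whereas Theorem \ref{lie} concerns only spanning.

Two natural extensions are not proved here. We do not know whether, as in Theorem \ref{known}(i), it suffices in Theorem \ref{main} to bound the $G^+$-constituents of $V$. Nor do we treat the weights with some $a_i\in\{q-2,q-1\}$.

Theorems \ref{main} and \ref{list} depend on the classification of finite simple groups, through Theorem \ref{known} and the list of quasisimple groups of degree at most $2p$ in \cite[Theorem 2.2]{GHT2}. Facts about individual groups are taken from \cite{Atlas,JLPW}, and no machine computation is needed. What makes the long list tractable is a simple criterion: $(G,V)$ is weakly adequate as soon as some $p'$-subgroup has an irreducible constituent of dimension greater than $(\dim V)/2$.

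This and other criteria are proved in \S2. Theorem \ref{lie} is proved in \S3, Theorem \ref{main} in \S4, and Theorem \ref{list} in \S5.

\medskip
{\bf Notation.} Extension of scalars does not affect adequacy, so from now on $k=\bar k$. We regard $G$ as an irreducible subgroup of $\GL(V)$ and put $d=\dim V$. Thus $\bfO_p(G)=1$, and $\bfZ(G)$ is a $p'$-group of scalars. The span of the $p'$-elements is $\cM$. For $f\in\End(V)$ we put $\phi_f(g)=\tr(fg)$, and
\[
X=\cM^\perp=\{f\in\End(V)\mid \phi_f\text{ vanishes on all $p'$-elements of }G\}.
\]
This space is stable under conjugation by $G$, and weak adequacy means $X=0$. We write $V_H$ for the restriction to a subgroup $H$, and $E(G)$ for the product of the components of $G$. Tensor decompositions of $V$ are decompositions of the projective representation. Results of \cite{GHT1,GHT2} are numbered as in the arXiv versions.

\section{Criteria for weak adequacy}

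We begin with a standard uncrossing argument. For the function $h(Y)=\dim XY$ used below, it amounts to the invariance of the canonical shrunk subspace of a matrix space; see \cite[\S2]{IMQ}.

\begin{lem}\label{submod}
Let a group $\Gamma$ act irreducibly on a finite-dimensional space $E$. Let $h$ be a $\Gamma$-invariant function from subspaces of $E$ to non-negative integers, with $h(0)=0$ and
$h(Y+Y')+h(Y\cap Y')\le h(Y)+h(Y')$.
Then $h(Y)\ge h(E)\dim Y/\dim E$ for all $Y$.
\end{lem}

\begin{proof}
The function $h_0(Y)=h(Y)-h(E)\dim Y/\dim E$ satisfies the same inequality and attains a minimum. The inequality shows that a sum of two minimizers is a minimizer. The largest minimizer is therefore $\Gamma$-stable, so it is $0$ or $E$. At both of these, $h_0$ vanishes.
\end{proof}

\begin{prop}\label{half}
Let $H$ be a $p'$-subgroup of $G$.
\begin{enumerate}[\rm(i)]
\item If $V_H$ has an irreducible constituent of dimension $>d/2$, then $(G,V)$ is weakly adequate.
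\item Suppose that $p>2$, $G$ is perfect, $V$ is tensor indecomposable, and $V_H$ is a sum of two non-isomorphic irreducible modules. If $X\ne0$, then $G$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_t$ with $t>1$ and $XV_i\subseteq V_i$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $V_H=A\oplus B$ with $A$ the given constituent. By the Artin--Wedderburn theorem, $\cM$ contains $\End(A)$, extended by zero on $B$. Hence $XA\subseteq B$. If $X\ne0$, then $XV=V$. Lemma \ref{submod}, applied to $E=V$ and $h(Y)=\dim XY$, now gives $\dim B\ge\dim XA\ge\dim A$, a contradiction.

(ii) Write $V_H=A\oplus B$. As above, $XA\subseteq B$ and $XB\subseteq A$. So $X$ anticommutes with $s=1_A\oplus(-1_B)$, and hence with all its conjugates $s^g$. Since $G$ is perfect and $s$ is not scalar, some $ss^g$ is not scalar, and it commutes with $X$. Thus $1$ and $X$ generate a $G$-stable algebra $\mathcal S$ with $k\ne\mathcal S\ne\End(V)$. The submodule $\mathrm{rad}(\mathcal S)V$ is proper, hence zero, so $\mathcal S$ is semisimple. It is not simple, because $V$ is tensor indecomposable. Take for the $V_i$ the homogeneous components of $V$ over $\mathcal S$.
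\end{proof}

\begin{remark}\label{orbit}
Large constituents often come from Clifford theory. Let $H$ be the preimage of a $p'$-subgroup $R\rtimes C$ of $G/\bfZ(G)$, with $R\neq 1$ elementary abelian, and let $\tilde R$ be the preimage of $R$. Suppose that $\tilde R=\bfZ(G)\times R$ with $R\lhd H$. Then $V_H$ has a constituent whose degree is at least the length of a shortest $C$-orbit on the nontrivial characters of $R$.

Such a splitting exists if $|R|$ and $|\bfZ(G)|$ are coprime. It also exists for $R\rtimes C=2^3{:}7$, since the commutator form on $R$ has a nonzero $C$-stable radical and so is trivial. For $R\rtimes C=2^4{:}5$, either the form is trivial and there is a constituent of degree at least $5$, or it is non-degenerate and all constituents of $V_{\tilde R}$ have degree $4$.
\end{remark}

The next two criteria will be needed for one module each.

\begin{lem}\label{tensor}
Suppose that every element of $G$ is a $p$-element or a $p'$-element. Let $M$ be a $kG$-module with $p\nmid\dim M$. If $V$ is not a composition factor of $V\otimes M$, then $(G,V)$ is weakly adequate.
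\end{lem}

\begin{proof}
Let $f\in X$. Then $\phi_f$ is supported on $p$-elements, and these have trace $\dim M$ on $M$. Hence
\[
\tr\big((f\otimes1)a\mid V\otimes M\big)=(\dim M)\tr(fa\mid V)
\]
for all $a\in G$, and so for all $a\in kG$. Choose an idempotent $e\in kG$ acting as $1$ on $V$ and as $0$ on the other simple modules. It annihilates $V\otimes M$. Taking $a=ge$ gives $\tr(fg)=0$ for all $g\in G$, so $f=0$.
\end{proof}

\begin{lem}\label{average}
Let $K\le G$, and let $a$ be the dimension of the span of $K$ in $\End(V)$. Then for some $g\in G$,
\[
\dim\{\phi_f|_{gK}\mid f\in X\}\ge (a/d^2)\dim X.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{submod} to $G\times G$ acting on $E=\End(V)$, with
\[
h(Y)=\sum_{g,g'\in G}\dim\{\phi_f|_{gKg'}\mid f\in Y\}.
\]
Since $h(E)=|G|^2a$, some term of $h(X)$ is at least $(a/d^2)\dim X$. As $X$ is stable under conjugation, we may replace $gKg'$ by $g'gK$.
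\end{proof}

\section{Groups of Lie type in characteristic $p$}

Let $\cG$ and $F$ be as in Theorem \ref{lie}. We use the notation of \cite{Jan}; in particular, $V(\nu)$ is a Weyl module and $H^0(\nu)$ an induced module. The highest root is $\theta$.

\begin{proof}[Proof of Theorem \ref{lie}]
Put $\sigma=(q-1)\rho$. The Steinberg module $\St=L(\sigma)$ equals both $V(\sigma)$ and $H^0(\sigma)$, and it is simple and projective over $\cG^F$. Let $e\in k\cG^F$ be its block idempotent. By Steinberg's tensor product theorem and induction, every $\cG^F$-composition factor of $L(\mu)$ has the form $L(\mu')$ with $\mu'$ $q$-restricted and $\langle\mu',\rho^\vee\rangle\le\langle\mu,\rho^\vee\rangle$. Hence $e$ annihilates every $\cG$-module all of whose weights are $<\sigma$.

Put $\eta=\sigma-\lambda$. By hypothesis, $\eta-2\rho$ is dominant. The product $\Delta=\prod_\alpha(1-e^\alpha)$ over all roots is invariant under the Weyl group and has highest term $\pm e^{2\rho}$. Therefore
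\[
D:=\Delta\cdot\ch L(\eta-2\rho)=\pm\ch L(\eta)+\sum_{\nu<\eta}c_\nu\ch L(\nu),\qquad c_\nu\in\mathbb Z.
\]
View $D$ as a $k$-valued class function on $\cG$. It vanishes at $g$ unless the semisimple part of $g$ is regular, and in that case $g$ is itself regular semisimple.

Let $V=L(\lambda)$, and suppose that $0\ne f\in\End(V)$ is such that $\phi_f$ vanishes on the regular semisimple elements of $\cG^F$. Then $\phi_fD=0$ on $\cG^F$. That is,
\begin{equation}\label{vanish}
\pm\tr\big((f\otimes1)a\mid V\otimes L(\eta)\big)+\sum_{\nu<\eta}c_\nu\tr\big((f\otimes1)a\mid V\otimes L(\nu)\big)=0
\end{equation}
for all $a\in k\cG^F$. The module $V\otimes L(\eta)$ has highest weight $\sigma$ with multiplicity one. So it equals $\St\oplus M$, where all weights of the $\cG$-module $M$ are $<\sigma$. Let $\tilde f\in\End(\St)$ be the corresponding diagonal block of $f\otimes1$. Taking $a=ge$ in \eqref{vanish} gives $\tr(\tilde fg)=0$ for all $g\in\cG^F$. Hence $\tilde f=0$.

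Let $v_\lambda,v_\eta$ be highest weight vectors, and let $\xi_\lambda,\xi_\eta$ be the dual weight vectors. Then $v_\lambda\otimes v_\eta\in\St$, and $\xi_\lambda\otimes\xi_\eta$ annihilates $M$. So $\tilde f=0$ implies
\[
\xi_\lambda(hfgv_\lambda)\cdot\xi_\eta(hgv_\eta)=0\qquad\text{for all }g,h\in\cG.
\]
Both factors are nonzero regular functions on the irreducible variety $\cG\times\cG$. This is a contradiction.
\end{proof}

\begin{lem}\label{dimbound}
Suppose that $p\ge5$ and that $\cG$ has rank at least $2$. Let $\mu$ be $p$-restricted and put $m=\lev\mu$. Then $\dim L(\mu)\ge\binom{m+2}2$. In particular, $m\le(p-1)/2$ if $\dim L(\mu)<2p$.
\end{lem}

\begin{proof}
By Premet's theorem \cite{Pre}, $L(\mu)$ has the same set of weights as $V(\mu)$. The root $\theta$ is the highest root of a subsystem of type $A_2$ or $C_2$. In type $A_2$, the Weyl module of highest weight $(a,b)$ with $a+b=m$ has $\binom{m+2}2+ab$ distinct weights. In type $C_2$ there are at least $(m+1)^2$. The last claim holds because $(p+3)(p+5)/8\ge2p$.
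\end{proof}

\begin{prop}\label{defining}
Let $G$ be quasisimple and $p<d<2p$. Suppose that $p=2$, or that $G$ is of Lie type in characteristic $p$. Then $(G,V)$ is weakly adequate.
\end{prop}

\begin{proof}
If $p=2$, then $d=3$, and $G$ is $\SL_3(q)$, $\SU_3(q)$ or $3\AAA_6$, with $q$ even \cite{Har}. These groups contain the irreducible subgroups $7{:}3$, $(q+1)^2{:}3$ and $3^{1+2}$ of odd order, respectively.

Let $p>2$. Groups of type $A_1$ are covered by \cite[Proposition 9.1]{GHT2}, so assume that $G$ is of another type.

If $p=3$, then $d$ is $4$ or $5$. By \cite{Lu}, $G$ is $\SL_d(q)$, $\SU_d(q)$, $\Sp_4(q)$ or $\Omega_5(q)$, acting on a twist of its natural module or of the dual. In each case $G/\bfZ(G)\ge\PSp_4(3)>2^4{:}5$. Apply Remark \ref{orbit} and Proposition \ref{half}(i).

If $p\ge5$, then $G$ is a central quotient of some $\cG^F$, and $V=L(\lambda)$ with $\lambda$ $q$-restricted. Write $\lambda=\sum p^j\lambda_j$ with each $\lambda_j$ $p$-restricted. By Lemma \ref{dimbound}, each coefficient of $\lambda_j$ is at most $\lev{\lambda_j}\le(p-1)/2\le p-3$. So the coefficients of $\lambda$ are at most $(p-3)(q-1)/(p-1)\le q-3$, and Theorem \ref{lie} applies.
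\end{proof}

\section{Linear groups of degree less than $2p$}

\subsection{Reduction to quasisimple groups}
If $G=G^+$, then every nontrivial orbit of $G$ on a set has length at least $p$. If also $d<2p$, it follows that any nontrivial system of imprimitivity for $V$ consists of $d$ lines.

\begin{prop}\label{structure}
Suppose that $G=G^+$ and $p<d<2p$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $G$ permutes $d$ lines spanning $V$ doubly transitively. The kernel $A$ is an abelian $p'$-group, and it acts on the lines by distinct characters.
\item $V=V_1\otimes V_2$ with $\dim V_1>1$, and $N=\bfO_{p'}(G)$ is irreducible on $V_1$ and acts by scalars on $V_2$.
\item $E(G)$ is irreducible, and each component has order divisible by $p$. If $G$ is perfect, then $G=E(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that some normal subgroup is not homogeneous on $V$. Then its homogeneous components are $d$ lines. The action of $G$ on these lines is primitive, since a proper block system would have fewer than $p$ blocks. It contains a $p$-cycle with a fixed point, so it is doubly transitive by Jordan's theorem. This is (i).

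Now assume that all normal subgroups are homogeneous. If $\bfO_{p'}(G)$ is not central, then Clifford theory gives (ii). Otherwise the Fitting subgroup is $\bfZ(G)$, the group $E=E(G)$ has centralizer $\bfZ(G)$, and all components have order divisible by $p$. If $p>3$, then $G=E$ by \cite[Lemma 4.1]{GHT2}.

Let $p\le3$. If $E$ is reducible, then $d=4$, $p=3$, and the constituent of $V_E$ has dimension $2$. So $G/\bfZ(G)$ is a non-solvable subgroup of $\PGL_2(k)$ generated by $3$-elements. By Dickson's theorem it is simple. Hence $G=E\bfZ(G)$ and $E$ is irreducible after all. Finally, there are fewer than $p$ components, so $G$ normalizes each of them. Thus $G/E$ is solvable by the Schreier conjecture.
\end{proof}

\begin{prop}\label{reduce}
Suppose that every quasisimple group of order divisible by $p$ is weakly adequate on its faithful irreducible modules of dimension strictly between $p$ and $2p$. Then $(G,V)$ is weakly adequate whenever $p<d<2p$.
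\end{prop}

\begin{proof}
If $G^+$ is reducible, apply Theorem \ref{known}(i). Otherwise we may assume that $G=G^+$, and use Proposition \ref{structure}.

In case (i), let $g$ be a $p'$-element. The coset $gA$ consists of $p'$-elements, so $\cM$ contains $g$ times every diagonal matrix. Since $d$ divides $|G/A|$, some $p'$-element moves a line. By double transitivity, any of the lines is sent to any other by a conjugate of this element. So $\cM$ contains all matrix units.

In case (ii), let $g=g_1\otimes g_2$ be a $p'$-element. The coset $gN$ consists of $p'$-elements and spans $\End(V_1)\otimes g_2$. Every $p'$-element of the image of $G$ in $\PGL(V_2)$ comes from such a $g$. As $\dim V_2<p$, the $g_2$ span $\End(V_2)$ by Theorem \ref{known}(i).

In case (iii), $V$ is a tensor product of irreducible modules for the components. If there is one component, use the hypothesis. Otherwise each factor has dimension less than $p$ and is weakly adequate. Products of commuting $p'$-elements then span $\End(V)$.
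\end{proof}

For the rest of this section, $G$ is quasisimple of order divisible by $p$, and $p<d<2p$. By Proposition \ref{defining}, we may assume that $p>2$ and that $G$ is not of Lie type in characteristic $p$. Then \cite[Theorem 2.2]{GHT2} leaves the following possibilities.
\begin{enumerate}[\rm(F1)]
\item $G=\AAA_n$ with $p\ge5$ and $p+2\le n\le2p$, and $V$ is the heart of the permutation module.
\item $d=p+1$, and $G=\SL_2(q)$ with $q=p+1$ or $q=2p+1$, or $G=\Sp_{2n}(3)$ with $3^n=2p+1$.
\item $d=2p-1$, and $G=\PSL_2(q)$ with $q=4p-1$, or $\PSp_{2n}(3)$ with $3^n=4p-1$, or $\SU_n(2)$ with $2^{n-1}=3p-1$.
\item $d=2p-2$, and $G=\PSL_2(q)$ with $q=2p-1\ge9$.
\item $(G/\bfZ(G),p,d)$ appears in Table I.
\item $(G,p,d)=(J_1,19,34)$ or $(2\Sz(8),13,24)$.
\end{enumerate}
Here $(\AAA_5,3,4)$ is counted in (F2), and $(\AAA_6,5,8)$ in (F4).

\subsection{The infinite families}

\begin{lem}\label{families}
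In cases {\rm(F1)--(F4)}, $(G,V)$ is weakly adequate.
\end{lem}

\begin{proof}
(F1) Identify $\End(V)$ with $V\otimes V$ by the invariant form, and let $r_{ij}$ be the image of $e_i-e_j$ in $V$. The transposition $(ij)$ acts as $1-r_{ij}\otimes r_{ij}$. Double transpositions show that $\cM$ contains $r_{ij}\otimes r_{ij}+r_{lm}\otimes r_{lm}$ for disjoint pairs. Using three disjoint pairs, we get $r_{ij}\otimes r_{ij}\in\cM$. The $3$-cycles $(1i)(1j)$ then give $r_{1i}\otimes r_{1j}\in\cM$, and the $r_{1i}$ span $V$.

(F2) The Weil module of $\Sp_{2n}(3)$ restricts to a Weil module of $\SL_2(3^n)$, so let $G=\SL_2(q)$. We follow the argument of \cite[Propositions 6.11 and 6.12]{GHT2}. Let $Q$ be a unipotent subgroup of order $q$, and let $C$ be a torus of order $q+1$. These are abelian $p'$-groups, and both are multiplicity-free on $V$. So $\cM$ contains their centralizers in $\End(V)$, which forces $X^Q=X^C=0$.

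On the other hand, every simple module of $\PSL_2(q)$ lifts to characteristic $0$, because $p\mid q-1$. The principal series constituents have $Q$-fixed vectors. The cuspidal ones have $C$-fixed vectors, since $q$ is even or $q\equiv3\pmod 4$. Hence $X=0$.

(F3) A Borel subgroup of $\PSL_2(q)$ is a $p'$-group, and it has a constituent of degree $(q-1)/2=d$. This also covers $\PSp_{2n}(3)\ge\PSL_2(3^n)$. The group $\SU_n(2)$ contains an extraspecial group $2^{1+2(n-2)}$, which has a constituent of degree $2^{n-2}>d/2$. Apply Proposition \ref{half}(i).

(F4) A Borel subgroup is a $p'$-group, and it has two non-isomorphic constituents of degree $(q-1)/2$. The group $G$ has no subgroup of index $q-1$, and no nontrivial projective representation of degree at most $\sqrt{q-1}$. So $V$ is primitive and tensor indecomposable, and Proposition \ref{half}(ii) applies.
\end{proof}

\subsection{The non-serial cases}
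Each row of Table I names a $p'$-subgroup $\bar H$ of $G/\bfZ(G)$. Let $H$ be its preimage. In the first three parts, the last column is a lower bound for the degree of some constituent of $V_H$. In the fourth part, it gives the degrees of the two constituents.

\begin{table}[ht]
\centerline{{\sc Table} I. Non-serial quasisimple groups with $p<d<2p$}
\smallskip
\centering\footnotesize
\begin{tabular}{|l|l|l|c|}\hline
$G/\bfZ(G)$&$(p,d)$&$\bar H$&Degree\\ \hline\hline
$\AAA_{11}$&$(11,16)$&$\AAA_{10}$&9\\
$G_2(4)$, $Suz$&$(7,12)$&$\SU_3(4)$&12\\
$Suz$&$(11,12)$&$\SU_3(4)$&12\\
$Co_1$&$(13,24)$, $(23,24)$&$McL$&22\\ \hline
$\AAA_7$&$(3,4)$&$5{:}4$&4\\
$\PSL_3(4)$&$(3,4)$&$2^4{:}5$&4\\
$M_{11}$&$(3,5)$&$11{:}5$&5\\
$\SU_4(2)$&$(5,6)$&$3^3{:}\SSS_4$&4\\
$\Sp_6(2)$&$(5,7)$, $(5,8)$&$2^3{:}7$&7\\
$\AAA_8$, $\AAA_9$, $\AAA_{10}$, $\Omega_8^+(2)$, $\Sz(8)$&$(5,8)$&$2^3{:}7$&7\\
$\PSL_3(4)$&$(5,8)$, $(7,8)$, $(7,10)$&$3^2{:}Q_8$&8\\
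$M_{22}$; $M_{12}$; $G_2(3)$&$(7,10)$; $(11,12)$; $(13,14)$&$3^2{:}Q_8$&8\\
$M_{22}$&$(11,20)$, $(11,21)$&$2^4{:}\SL_2(4)$&15\\
$J_3$&$(17,18)$&$2^4{:}\SL_2(4)$&15\\
$\Sp_4(4)$&$(17,18)$&$2^6{:}\GL_2(4)$&15\\ \hline
$\AAA_7$&$(5,8)$&$\PSL_2(7)$&8\\
$\AAA_7$&$(7,9)$, $(7,10)$&$\AAA_6$&$d$\\
$\AAA_8$, $\AAA_9$, $\Sp_6(2)$, $\Omega_8^+(2)$&$(7,8)$&$(\SSS_4\wr\SSS_2)\cap\AAA_8$&6\\
$M_{11}$, $M_{12}$&$(11,16)$&$M_{10}$&16\\
$\Sz(8)$&$(13,14)$&$2^{3+3}{:}7$&14\\
$\SL_3(3)$&$(13,16)$&$3^2{:}\GL_2(3)$&16\\
$J_1$&$(19,22)$&$\PSL_2(11)$&12\\
$M_{23}$, $M_{24}$&$(23,45)$&$M_{22}$&45\\ \hline
$\AAA_6$&$(5,6)$&$3^2{:}4$&$3+3$\\
$\AAA_7$, $\PSL_3(4)$, $\PSU_4(3)$, $J_2$&$(5,6)$&$7{:}3$&$3+3$\\
$J_1$&$(11,14)$&$2^3{:}7{:}3$&$7+7$\\
$\Sz(8)$&$(13,16)$&$2^{3+3}{:}7$&$8+8$\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{nonserial}
In case {\rm(F5)}, $(G,V)$ is weakly adequate.
\end{lem}

\begin{proof}
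(a) In the first part of the table, the bound is the least degree of a nontrivial projective representation of $\bar H$.

In the second part, the bound comes from Remark \ref{orbit}. Except for $2^3{:}7$ and $2^4{:}5$, the orders of $R$ and $\bfZ(G)$ are coprime. The orbit lengths on nontrivial characters are $4,4,6,12$ for $3^3{:}\SSS_4$, and $15,18,30$ for $2^6{:}\GL_2(4)$. In the other rows, all orbits have the stated length.

In the third part, restrict the Brauer character of $V$ to $H$. The result is irreducible, apart from two rows. For $J_1$ it is a sum of characters of degrees $10$ and $12$. For $(p,d)=(7,8)$, the preimage of $\AAA_8$ has as a composition factor either the $7$-dimensional module or the spin module. The former restricts to $H$ with degrees $1$ and $6$. The spin character has absolute value $4$ on the $16$ three-cycles of $\bar H$, absolute value $2$ on its other $64$ elements of order $3$, and vanishes on the remaining nontrivial elements. As $8^2+16\cdot4^2+64\cdot2^2=576=|\bar H|$, it is irreducible on $H$.

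In these three parts the bound exceeds $d/2$, so Proposition \ref{half}(i) applies.

\smallskip
(b) In the fourth part, the two constituents are non-isomorphic. For $3^2{:}4$, the restricted character has norm $2$. In the other three rows, an element of order $7$, $3$, $7$ has character value $-1$, $-1$, $\zeta+\zeta^{-1}$ respectively, with $\zeta$ a primitive seventh root of unity. None of these is twice an algebraic integer.

No group in this part has a nontrivial projective representation of degree at most $\sqrt d$, so $V$ is tensor indecomposable. Only $\AAA_6$ has a subgroup of index $d$. For $G=6\AAA_6$, the preimage of such a subgroup is $3\times\SL_2(5)$, which has no linear character faithful on $\bfZ(G)$. So Proposition \ref{half}(ii) gives $X=0$, unless $G=3\AAA_6$ and $X$ is diagonal with respect to six lines permuted by $G$.

In that case, let $f=\mathrm{diag}(f_1,\dots,f_6)\in X$. Any two of the lines are the fixed lines of an involution. Involutions have trace $2$, so they act trivially on their fixed lines. Hence $f_i+f_j=0$ for all $i\ne j$, and $f=0$.
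\end{proof}

\subsection{Two remaining modules}

\begin{lem}\label{janko}
The $34$-dimensional module for $J_1$ in characteristic $19$ is weakly adequate.
\end{lem}

\begin{proof}
All $19$-singular elements of $J_1$ have order $19$. We apply Lemma \ref{tensor} with $M$ the simple module of dimension $55$. Let $\Phi$ be the projective character belonging to $V$. It is the sum of a character of degree $56$ and the rational character of degree $77$. With $b=(-1+\sqrt5)/2$, the values are as follows.
\[
\begin{array}{c|ccccccccc}
\text{order of }g&1&2&3&5&6&7&10&11&15\\
|\mathbf C_G(g)|&175560&120&30&30&6&7&10&11&15\\ \hline
\varphi_V&34&2&1&2+b&-1&-1&b&1&b-1\\
\varphi_M&55&-1&1&-1-2b&-1&-1&-1&0&b-1\\
\Phi&133&5&1&4+2b&-1&0&0&1&-2-b
\end{array}
\]
There are two classes of each of the orders $5$, $10$, $15$, and the values on the second are the algebraic conjugates of those shown. The multiplicity of $V$ in $V\otimes M$ is
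\[
[\Phi,\varphi_V\varphi_M]=\tfrac{17}{12}-\tfrac1{12}+\tfrac1{30}-1-\tfrac16-\tfrac15=0.\qedhere
\]
\end{proof}

\begin{prop}\label{suzuki}
The $24$-dimensional module for $G=2\Sz(8)$ in characteristic $13$ is weakly adequate.
\end{prop}

\begin{proof}
We show that the functions $\phi_f$, $f\in X$, span a space of dimension at most $2$ on each coset of a Borel subgroup. Then we apply Lemma \ref{average}.

\smallskip
(a) Let $\Tr:\bbF_8\to\bbF_2$ be the trace, and let $\omega\in\bbF_8$ satisfy $\omega^3=\omega+1$. The elements of trace $0$ are $0,\omega,\omega^2,\omega^4$. By \cite[XI.3]{HB}, $\Sz(8)$ is generated by the matrices
\[
u(a,b)=\begin{pmatrix}1&0&0&0\\a&1&0&0\\b&a^4&1&0\\a^6+ab+b^4&a^5+b&a&1\end{pmatrix},\qquad a,b\in\bbF_8,
\]
a torus $\{m(s)\mid s\in\bbF_8^\times\}$ with $m(s)^{-1}u(a,b)m(s)=u(sa,s^5b)$, and the antidiagonal involution $w$, which inverts the torus. The $13$-singular elements have order $13$. Their traces are the roots $\omega^3,\omega^5,\omega^6$ of $x^3+x^2+1$.

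The trace of $wu(a,b)$ is $a^6+a^4+ab+b^4$. For $a\ne0$, this is an affine function of $b$ with kernel $\{0,a^5\}$ and image $\{y\mid\Tr(ay)=1+\Tr(a^5)\}$. The image contains none of the three roots for $a=1$. It contains only $\omega^3$ for $a=\omega$ and for $a=\omega^3$. By Galois conjugation, we obtain:
\begin{enumerate}
\item[$(*)$] The set of $b$ for which $wu(a,b)$ is $13$-singular is empty if $a=1$, and lies in a coset of $\{0,a^5\}$ if $a\ne0,1$.
\end{enumerate}

(b) Let $Q$ be the preimage in $G$ of the group of all $u(a,b)$. Lift the torus to a group $T$ of order $7$, and put $B=QT$. The faithful Brauer characters of degrees $16$ and $24$ vanish on $Q\smallsetminus\bfZ(G)$. Their difference has norm $1$ on $Q$, so $Q$ has a unique irreducible module $\Theta$ that is nontrivial on $\bfZ(G)$, and $\dim\Theta=8$. It extends to $B$ with character value $1$ on $T\smallsetminus\{1\}$. A generator of $T$ has character value $1+\zeta+\zeta^{-1}$ on $V$. Hence
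\[
V_B\cong\Theta\otimes(\mu^{-1}\oplus1\oplus\mu),
\]
where $\mu$ is a faithful character of $B/Q$. In particular, $B$ spans a subspace of $\End(V)$ of dimension $192=d^2/3$.

By Remark \ref{orbit}, the elements $u(0,b)$ lift to a $T$-stable subgroup $Z\cong2^3$, and $\Theta_Z$ is the regular module. Lift $w$ and the $u(a,0)$ arbitrarily. The commutator of $u(x,0)$ and $u(0,b)$ is bi-additive, $T$-invariant and not identically trivial. So it equals $(-1)^{\Tr(\gamma x^2b)}$ for some $\gamma\ne0$. Since $u(1,0)^2\in u(0,1)\bfZ(G)$, we have $\Tr\gamma=0$. We may therefore choose $\omega=\gamma$.

Let $v_0\ne0$ be a $Z$-fixed vector of $\Theta$, and put $v_x=u(x,0)v_0$. The $v_x$ form a basis, and
\[
u(0,b)v_x=(-1)^{\Tr(\omega x^2b)}v_x,\qquad u(a,0)v_x\in kv_{x+a},\qquad m(s)v_x\in kv_{x/s}.
\]

(c) The elements $g(s,a,b)=w\,m(s)u(a,0)u(0,b)m(s)$ represent $wB$ modulo $\bfZ(G)$. The image of $g(s,a,b)$ in $\Sz(8)$ is conjugate to $wu(a,b)$. Let $f\in X$, and let $A_{-1},A_0,A_1\in\End(\Theta)$ be the diagonal blocks of $fw$. Write $A_i(y,z)$ for the coefficient of $v_y$ in $A_iv_z$, and set
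\[
E_s(y,z)=\sum_{i=-1}^1\mu(m(s))^{2i}A_i(y,z).
\]
Then there are nonzero constants $\epsilon(s,a,x)$ such that
\begin{equation}\label{fourier}
\phi_f(g(s,a,b))=\sum_{x\in\bbF_8}(-1)^{\Tr(\omega x^2b)}\,\epsilon(s,a,x)\,E_s\big(sx,(x+a)/s\big).
\end{equation}

A \emph{point} will mean a pair $(y,z)\ne(0,0)$, and its \emph{zeros} are the $s$ with $E_s(y,z)=0$. Put $r=r(s,y,z)=(y/s+sz)^2$. Thus $r=a^2$ for the terms of \eqref{fourier}. We record four facts.
\begin{enumerate}[\rm(1)]
\item If a point has three zeros, then every $s$ is a zero.
\item If $r(s,y,z)=1$, then $s$ is a zero of $(y,z)$.
\item Fix $s$, and fix $r\ne0,1$. Among the eight points with $r(s,y,z)=r$, the function $E_s$ vanishes at all or none of those with $yz/r\in\{0,\omega^2\}$. The same holds for those with $yz/r\in\{\omega,\omega^4\}$.
\item Fix a point, and fix $r\ne0$ with $\Tr(yz/r)=0$. Then $r(s,y,z)=r$ has one solution $s$ if $yz=0$, and two otherwise.
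\end{enumerate}
Fact (1) follows from the Vandermonde determinant, and (4) from solving a quadratic equation. Fact (2) follows from $(*)$ by Fourier inversion in \eqref{fourier}.

For (3), use $(*)$ and Fourier inversion again. They show that the vanishing of $E_s(sx,(x+a)/s)$ depends only on $\Tr(\omega x^2a^5)=\Tr(\omega\xi^2)$, where $\xi=x/a$. This trace is $0$ exactly for $\xi\in\{0,1,\omega^4,\omega^5\}$, that is, exactly when $yz/r=\xi^2+\xi$ lies in $\{0,\omega^2\}$.

\smallskip
(d) Call $c\in\bbF_8$ \emph{null} if all $E_s$ vanish at all points with $yz=c$.

Let $c\in\{\omega,\omega^4\}$. We claim that a single linear condition on $f$ makes $c$ null. By (2) and (4), every point with $yz=c$ has two zeros with $r=1$. So by (1), one linear condition makes all $E_s$ vanish at a chosen such point $(y,z)$. Fix $\kappa\in\bbF_8^\times$ with $c(\kappa+\kappa^{-1})\ne0,1$. For $s^2=\kappa y/z$, the points $(y,z)$ and $(\kappa y,z/\kappa)$ both have $r=c(\kappa+\kappa^{-1})$. By (3), the latter point has a third zero. As $\kappa$ generates $\bbF_8^\times$, repeating this step proves the claim.

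Now suppose that $\omega$ and $\omega^4$ are null. A point with $yz=0$ has a zero with $r=1$ by (2). It has zeros with $r=\omega^{-1}$ and $r=\omega^2$ by (3). So $0$ is null. Next, a point with $yz=c\ne0$ has two zeros with $r=c/\omega^2$. This follows from (2) if $r=1$, and from (3) and the nullity of $0$ otherwise.

If $c'\ne0,\omega$ is null, then (3) with $r=c'/\omega$ gives two further zeros at each point with $yz=\omega^3c'$. Hence $\omega^3c'$ is null. Starting from $\omega^4$, we find in turn that $1,\omega^3,\omega^6,\omega^2,\omega^5$ are null.

So only the terms $E_s(0,0)$ survive in \eqref{fourier}. Thus $\phi_f(g(s,a,b))=0$ for $a\ne0$, and $\phi_f(g(s,0,b))$ does not depend on $b$. As $g(s,0,0)$ is a $2$-element, $\phi_f$ vanishes on $wB$.

\smallskip
(e) We have shown that $\dim\{\phi_f|_{wB}\mid f\in X\}\le2$. All $\phi_f$ vanish on $B$, and every other coset $gB$ is conjugate to $wB$. So $\dim X\le6$ by Lemma \ref{average}. Nontrivial simple $\Sz(8)$-modules have dimension at least $14$. Hence, if $X\ne0$, then $X$ contains a nonzero $G$-fixed element, which is a scalar. This is impossible, since $\tr(1)=24\ne0$.
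\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d<p$, apply Theorem \ref{known}(i). For $d=p$, apply Theorem \ref{known}(ii), and note that $\SL_2(9)$ is weakly adequate on its $3$-dimensional modules by \cite[Proposition 9.1]{GHT2}. Conversely, an abelian normal subgroup of index $p$ contains all $p'$-elements, so these cannot span $\End(V)$. For $p<d<2p$, combine Propositions \ref{reduce}, \ref{defining} and \ref{suzuki} with Lemmas \ref{families}, \ref{nonserial} and \ref{janko}.
\end{proof}

\section{Self-extensions}

If $p<d<2p$, then Theorem \ref{main} shows that $(G,V)$ is adequate exactly when $\Ext^1_G(V,V)=0$. We call $V$ \emph{rigid} for $G$ when this group vanishes.

A rigid module has at most one lift to characteristic $0$, because its universal deformation ring is a quotient of the ring of Witt vectors. Conversely, in a block of cyclic defect, a simple module with at most one lift is rigid \cite[Lemma 3.1]{GHT2}.

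The next lemma is a variant of the vanishing argument of Alperin and Gorenstein \cite{AG}.

\begin{lem}\label{amalgam}
The module $V$ is rigid for $G$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $G=\langle L_1,L_2\rangle$, where $L_1\cap L_2$ is irreducible and $V$ is rigid for $L_1$ and $L_2$.
\item $d>3$, and $G$ has a triply transitive action whose point stabilizers $L_i$ are irreducible. Moreover, $V$ is rigid for the $L_i$, and each $V_{L_i\cap L_j}$ with $i\neq j$ has exactly two composition factors, of dimensions $1$ and $d-1$.
\item $(G/\bfZ(G),p,d)=(\PSL_3(4),3,4)$, $(\PSU_4(3),3,4)$ or $(\Omega_8^+(2),5,8)$, with $G$ quasisimple.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) and (ii), a cocycle $G\to\End(V)$ restricts on $L_i$ to the coboundary of some $m_i$, and $m_i-m_j$ commutes with $L_i\cap L_j$. It suffices to show that these differences are scalar. In (i) this is Schur's lemma.

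In (ii), we may assume that the centralizer of $L_i\cap L_j$ is spanned by $1$ and an idempotent $e_{ij}$ of rank one, as otherwise it is $k$. For distinct $i,j,l$, the groups $L_i\cap L_j$ and $L_i\cap L_l$ generate $L_i$. So $e_{ij},e_{jl},e_{li}$ have pairwise distinct images and pairwise distinct kernels. Since $d>3$, the elements $1,e_{ij},e_{jl},e_{li}$ are linearly independent. The relation $(m_i-m_j)+(m_j-m_l)+(m_l-m_i)=0$ now shows that each difference is scalar.

In (iii), $G/\bfZ(G)$ has two maximal subgroups of shape $2^4{:}\AAA_5$, $2^4{:}\AAA_6$ or $2^6{:}\AAA_8$ respectively, containing a common Sylow $2$-subgroup, whose preimages $L_i$ have $\bfO_2(L_i)$ irreducible. For $d=4$, the irreducibility follows from Remark \ref{orbit}. For $d=8$, take the two subgroups of shape $2^{1+6}_+.\AAA_8$. Then $\Ext^1_{L_i}(V,V)=H^1(L_i/\bfO_2(L_i),k)=0$, and (i) applies.
\end{proof}

For groups of Lie type we use the filtration method of Bendel, Nakano and Pillen. By \cite[\S3]{BNP}, the module $\mathrm{ind}_{\cG^F}^{\cG}k$ has a filtration with one factor $H^0(\nu)\otimes H^0(\nu^*)^F$ for each dominant weight $\nu$. Here the superscript denotes the twist by $F$.

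\begin{lem}\label{weights}
Let $\cG$ have rank at least $2$. If $p\le3$, assume that $\cG$ has type $A$, or that $p=3$ and $\cG$ has type $C_2$. Suppose that $V=L(\lambda)$ is not rigid for $\cG^F$. Then there is a dominant weight $\nu\ne0$ with $\Ext^1_{\cG}(V(\nu)^F,\End(V)\otimes H^0(\nu))\ne0$, and any such $\nu$ satisfies
\begin{equation}\label{ineq}
(q-1)\lev\nu\le2\lev\lambda+q/p.
\end{equation}
\end{lem}

\begin{proof}
We have $H^1(\cG^F,\End(V))=H^1(\cG,\End(V)\otimes\mathrm{ind}_{\cG^F}^{\cG}k)$ and $\Ext^1_\cG(V,V)=0$. So the filtration provides $\nu$.

Put $N=\End(V)\otimes H^0(\nu)$ and $q=p^r$. Call $\lev\mu$ the level of a weight $\mu$. The weights of $N$ have level at most $2\lev\lambda+\lev\nu$. The highest weight of $V(\nu)^F$ has level $q\lev\nu$, and simple roots have level $0$ or $1$.

Suppose that \eqref{ineq} fails. In an extension of $V(\nu)^F$ by $N$, lift a highest weight vector to a weight vector $v$. By comparing levels, $v$ is a maximal vector, and it is killed by the divided powers $f_\alpha^{(p^j)}$ for $\alpha$ simple and $j<r$. These divided powers generate the distribution algebra of the negative unipotent part of the Frobenius kernel $\cG_r$. So $\cG_r$ fixes $v$. Hence $v$ generates a quotient of $V(\nu)^F$, and the extension splits.
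\end{proof}

\begin{prop}\label{rigidlie}
In the situation of Proposition \ref{defining}, $V$ is rigid unless $p=3$ and $G/\bfZ(G)=\PSp_4(3)$.
\end{prop}

\begin{proof}
Type $A_1$ is covered by \cite[Corollary 9.4]{GHT2}, since $d>p$ and $p\nmid d$. If $p=2$ and $G=3\AAA_6$, then $\End(V)$ is the sum of $k$ and a projective module. In the other cases, suppose that $V=L(\lambda)$ is not rigid, and take $\nu$ as in Lemma \ref{weights}.

\smallskip
(a) Let $p\le3$. After a twist, $\lev\lambda=1$. The natural module of $\SL_d(q)$ is adequate by \cite[Theorem 10.1]{GHT2}. Apart from $\PSp_4(3)$ and its cover, \eqref{ineq} leaves only $\SU_3(4)$, $\SU_4(3)$ and $\SU_5(3)$, with $\nu$ fundamental. The second group is covered by Lemma \ref{amalgam}(iii). For the other two, $\bfZ(\cG)$ acts by different characters on $V(\nu)^F$ and on $\End(V)\otimes H^0(\nu)$, a contradiction.

\smallskip
(b) Let $p\ge5$, and write $\lambda=\sum p^j\lambda_j$ as before. If $\lev{\lambda_j}\le(p-3)/2$ for all $j$, then \eqref{ineq} fails. So by Lemma \ref{dimbound}, some $\lev{\lambda_j}$ equals $(p-1)/2$. Since $d<2p$, the same lemma shows that $p\le11$ and that the other $\lambda_i$ are zero. By \cite{Lu}, $\cG=\SL_3$. After a twist, $\lambda$ is $p$-restricted. Now \eqref{ineq} forces $q=p$ and $\nu$ fundamental, say $V(\nu)^F=L(p\varpi_1)$.

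The weight $\lambda$ lies in the closure of the lowest alcove. So $N=\End(V)\otimes H^0(\nu)$ is a tilting module. Its dominant weights are at most $\frac{p-1}2\theta+\nu$, so they are $p$-restricted. The radical of $V(p\varpi_1)$ is $L(\kappa)$ with $\kappa=(p-2)\varpi_1+\varpi_2$. Since $\Ext^1_\cG(V(p\varpi_1),N)=0$, the module $L(\kappa)$ embeds in $N$, and hence in a Weyl module with $p$-restricted highest weight. For $\SL_3$, no weight in the interior of the upper restricted alcove labels a simple submodule of such a Weyl module. But $\kappa$ is such a weight, a contradiction.
\end{proof}

\begin{prop}\label{rigidcross}
In cases {\rm(F1)--(F6)}, $V$ is rigid unless $(G/\bfZ(G),p,d)$ is one of the triples $(S,p,\dim U)$ in Theorem \ref{list}{\rm(c)}.
\end{prop}

\begin{proof}
(a) Suppose that the Sylow $p$-subgroups are cyclic. Then we only have to count lifts. In (F1)--(F3), the complex irreducible characters of degree $d$ are deleted permutation, Steinberg or Weil characters; see \cite{TZ} for the classical groups. Distinct ones have distinct reductions modulo $p$, so $V$ is rigid. Case (F4) is in the list.

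In (F5) and (F6), the character tables show that $V$ has more than one lift exactly for $4_1\PSL_3(4)$ with $p=5$; for $\AAA_7$, $2\PSL_3(4)$ and $2M_{22}$ with $(p,d)=(7,10)$; for $2\AAA_{11}$, $M_{11}$ and $M_{12}$ with $(p,d)=(11,16)$; and for $\SL_3(3)$ with $(p,d)=(13,16)$.

\smallskip
(b) The Sylow $p$-subgroups are non-cyclic only for $\AAA_{2p}$ in (F1); for $2\AAA_{10}$, $2\Omega_8^+(2)$ and $2J_2$ with $p=5$; and for $2\AAA_7$, $4_2\PSL_3(4)$ and $M_{11}$ with $p=3$. The group $2J_2$ is in the list. The groups $2\Omega_8^+(2)$ and $4_2\PSL_3(4)$ are covered by Lemma \ref{amalgam}(iii).

For $2\AAA_{10}$, apply Lemma \ref{amalgam}(i) to two subgroups $2\AAA_9$. They meet in the irreducible group $2\AAA_8$, and $V$ is rigid for them by (a). For $\AAA_{2p}$, and for $M_{11}$ acting on $12$ points, apply Lemma \ref{amalgam}(ii). The point stabilizers are $\AAA_{2p-1}$ and $\PSL_2(11)$, for which $V$ is rigid by (a). The two-point stabilizers are $\AAA_{2p-2}$ and $\AAA_5$.

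Finally, for $2\AAA_7$, the module $\End(V)/k$ affords the reduction of the character of degree $15$ of $\AAA_7$. This character lies outside the principal $3$-block, so $V$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
First note that in case (i) of Proposition \ref{structure}, Shapiro's lemma gives
\begin{equation}\label{shapiro}
\Ext^1_G(V,V)=H^1(G/A,\End(V)^A)=\Hom(G_1,k),
\end{equation}
where $G_1$ is the stabilizer of a line in $G/A$.

\smallskip
(1) We check that each listed case is inadequate. This is clear for (a). In (b), we are in case (i) of Proposition \ref{structure}, and $G_1$ is a Borel subgroup of $\SL_2(p+1)$. It has a quotient of order $p$, so \eqref{shapiro} applies. In (c), the module $U$ has at least two lifts for the relevant cover of $S$. So $H^1(S,\End(U))\ne0$, and hence $H^1(G,\End(U))\ne0$. As $p\nmid\dim U'$, the module $\End(U)$ is a direct summand of $\End(V)$. Thus $V$ is not rigid.

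\smallskip
(2) Next, let $H=H^+<\GL(W)$ be perfect and irreducible, with $\dim W<p$ and $W$ not rigid. We claim that $W$ has a tensor factor as in (c). By \cite[Theorem 1.3]{GHT1}, either this holds, or $W$ is a Weil module of dimension $p-1$ for $\SL_2(2p-1)$, or $p=3$ and $W$ is a $2$-dimensional module for $\SL_2(3^a)$ with $a\ge2$. In the second case $W$ has a unique lift, so it is rigid. In the third case it is rigid by \cite[Corollary 9.4]{GHT2}. This proves the claim.

\smallskip
(3) Now suppose that $V$ is not rigid and that (a) fails. Then $G$ is perfect. We go through the cases of Proposition \ref{structure}.

In case (i), $G/A$ is a perfect primitive group that contains a $p$-cycle. By \cite[Theorem 1.2]{Jon}, it is $\AAA_d$; or $d=p+1$ and it is $\mathrm{AGL}_a(2)$, $\PSL_2(p)$, $M_{11}$, $M_{12}$ or $M_{24}$; or $d=p+2$ and it is $\SL_2(p+1)$ with $p+1$ a power of $2$. Only in the last case, which includes $\AAA_5$ for $p=3$, does $G_1$ have a quotient of order $p$. So (b) holds by \eqref{shapiro}.

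In case (ii), $\Ext^1_G(V,V)=H^1(G/N,\End(V_2))$. As $G$ is perfect, $\dim V_2>1$, so both $V_i$ have dimension less than $p$. Let $K$ be the kernel of $G\to\PGL(V_2)$. Then $K/\bfZ(G)$ embeds as a normal subgroup in the image of $G$ in $\PGL(V_1)$. That image is perfect, so it has no composition factor of order $p$, by \cite[Theorem 2.1]{GHT2}. Hence $\Hom(K,k)=0$, and inflation--restriction gives $H^1(G/K,\End(V_2))\ne0$. By step (2), (c) holds.

In case (iii), $G$ is a central product of its components $L_i$, and $V=\bigotimes V_i$. By the K\"unneth formula, some $V_i$ is not rigid for $L_i$. If there are several components, then $\dim V_i<p$, and (c) holds by step (2). If there is only one, then (c) holds by Propositions \ref{rigidlie} and \ref{rigidcross}.
\end{proof}

\end{document}
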